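\documentclass[11pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbf S^{n-1}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\bf A short proof of the variational inequalities for commutators of rough operators with BMO functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{120mm}\small
{\bf ABSTRACT\ } Chen, Ding, Hong and Liu proved $L^p$ bounds for the $\rho$-variation, $\rho>2$, of the commutators of a BMO function with truncated rough singular integrals whose kernel lies in $L(\log^+L)^3$. We give a short proof that needs only $L(\log^+L)^2$. For rough averages it lowers their condition from $L(\log^+L)^2$ to $L\log^+L$. The point is that the variation of the commutators is controlled by an unweighted variational inequality and a weighted maximal inequality for the operators themselves, and that the weighted constant enters only through its logarithm.
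\end{minipage}
\end{center}

\section{Introduction}

Variational inequalities began with L\'epingle's theorem on martingales \cite{Lep}. Bourgain \cite{Bou} brought them into ergodic theory, where they give almost everywhere convergence without the help of a dense class. They were then established for averages and for truncated singular integrals in \cite{JKRW,CJRW1,CJRW2,JSW}; for rough kernels see also \cite{DHL}, and \cite{CDHL1,CHL} for the weighted theory. This paper concerns the commutators of these operators with BMO functions.

We first fix the notation. For a family $\mathcal T=\{T_t\}_{t>0}$ of linear operators and $1\le\rho\le\infty$, put
\[
V_\rho\mathcal Tf(x)=\sup_{t_0<\dots<t_m}\big\|\big(T_{t_k}f(x)-T_{t_{k-1}}f(x)\big)_{k=1}^m\big\|_{\ell^\rho}.
\]
Thus $V_\infty\mathcal Tf\le2\sup_t|T_tf|$. To ensure measurability we take the $t_k$ rational. Call $\mathcal T$ \emph{admissible} if $T_tf-T_sf=K_{s,t}*f$ for all $s<t$, where $K_{s,t}$ is integrable and compactly supported. For $b\in BMO(\R^n)$, with seminorm $\|b\|_*$, the family $\mathcal T_b$ of commutators $T_{t;b}f=bT_tf-T_t(bf)$ then has the increments
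\begin{equation}\label{incr}
T_{t;b}f(x)-T_{s;b}f(x)=\int_{\R^n}K_{s,t}(x-y)\big(b(x)-b(y)\big)f(y)\,dy,
\end{equation}
and only these enter $V_\rho\mathcal T_bf$. If $f\in L^p$ with $1<p<\infty$, then $(1+|b|)f$ is locally integrable, so \eqref{incr} converges absolutely for almost every $x$.

Let $\Omega\in L^1(\Sn)$ and write $y'=y/|y|$. We are interested in the admissible families $\mathcal T_\Omega$ and $\mathcal M_\Omega$ given by
\[
T_{\Omega,t}f(x)=\int_{|y|>t}\frac{\Omega(y')}{|y|^n}f(x-y)\,dy,\qquad
M_{\Omega,t}f(x)=\frac1{t^n}\int_{|y|<t}\Omega(y')f(x-y)\,dy,
\]
and in their commutator families $\mathcal T_{\Omega;b}$ and $\mathcal M_{\Omega;b}$. For almost every $x$ the increments of these families, and of the auxiliary ones in Section 3, are continuous in $s$ and $t$. Rational parameters therefore give the full variation. In the case of $\mathcal T_\Omega$ we assume
\begin{equation}\label{mean}
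\int_{\Sn}\Omega\,d\sigma=0.
\end{equation}
The space $L(\log^+L)^\alpha(\Sn)$ consists of those $\Omega$ for which
\[
\Lambda_\alpha(\Omega)=1+\int_{\Sn}|\Omega|\log^\alpha(e+|\Omega|)\,d\sigma<\infty .
\]

Coifman, Rochberg and Weiss \cite{CRW} observed that weighted estimates for an operator $T$ yield estimates for $[b,T]$, through Cauchy's formula for $z\mapsto e^{zb}Te^{-zb}$; see also \cite{ABKP}. Chen, Ding, Hong and Liu \cite{CDHL2} applied this to variation operators, which settles the case $\Omega\in L^q$, $q>1$. For rougher kernels they had no weighted variational estimate at their disposal, and they took another route. Their main results, \cite[Theorems 1.6 and 1.7]{CDHL2}, bound $V_\rho\mathcal T_{\Omega;b}$ on $L^p$ for $\Omega\in L(\log^+L)^3$ and $V_\rho\mathcal M_{\Omega;b}$ for $\Omega\in L(\log^+L)^2$. The proof separates long and short variations. It uses Hu's commutator estimates \cite{Hu}, Littlewood--Paley theory for commutators, and Bony's paraproducts.

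We show that Cauchy's formula handles these kernels as well, and that no weighted variational estimate has to be assumed. Recall that
\[
[w]_{A_p}=\sup_Q\Big(\frac1{|Q|}\int_Qw\Big)\Big(\frac1{|Q|}\int_Qw^{1-p'}\Big)^{p-1},
\]
where $Q$ runs over the cubes of $\R^n$. Our first result is a general criterion.

\begin{theorem}\label{thm:C}
Let $1<p<\infty$, $1\le r<\rho<\infty$, $A>0$ and $N\ge1$. Suppose that the admissible family $\mathcal T$ satisfies
\begin{align}
\|V_r\mathcal Tf\|_{L^p}&\le A\|f\|_{L^p},\label{H1}\\
\|V_\infty\mathcal Tf\|_{L^p(w)}&\le e^NA\|f\|_{L^p(w)}\quad\text{whenever }[w]_{A_p}\le2^p.\label{H2}
\end{align}
Then, for every $b\in BMO(\R^n)$,
\[
\|V_\rho\mathcal T_bf\|_{L^p}\le C_{n,p}\,\frac{\rho}{\rho-r}\,NA\,\|b\|_*\|f\|_{L^p}.
\]
\end{theorem}

The variation in \eqref{H1} carries no weight, so it can be treated by the method of rotations. The weighted hypothesis \eqref{H2} is only a maximal inequality, and its constant may be exponentially large. Applying the criterion to the level sets of $\Omega$ gives the two main theorems.

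\begin{theorem}\label{thm:T}
Let $\Omega\in L(\log^+L)^2(\Sn)$ satisfy \eqref{mean}, and let $b\in BMO(\R^n)$. For $1<p<\infty$, $2<\rho<\infty$ and $f\in L^p(\R^n)$,
\[
\|V_\rho\mathcal T_{\Omega;b}f\|_{L^p}\le C\Lambda_2(\Omega)\|b\|_*\|f\|_{L^p}.
\]
\end{theorem}

\begin{theorem}\label{thm:M}
Let $\Omega\in L\log^+L(\Sn)$ and $b\in BMO(\R^n)$. For $1<p<\infty$, $2<\rho<\infty$ and $f\in L^p(\R^n)$,
\[
\|V_\rho\mathcal M_{\Omega;b}f\|_{L^p}\le C\Lambda_1(\Omega)\|b\|_*\|f\|_{L^p}.
\]
\end{theorem}

These contain the two results of \cite{CDHL2} quoted above, each with one logarithm to spare. The hypothesis of Theorem \ref{thm:T} is the one under which Hu \cite{Hu} bounded the commutator itself and its maximal truncation.

Besides textbook facts, we quote two things: the variational inequalities on the real line (Lemma \ref{lem:line}), and the weighted maximal inequality of Duoandikoetxea and Rubio de Francia for \emph{bounded} kernels (Lemma \ref{lem:DR}). Neither involves a commutator. Fourier transform estimates enter through the second, which Theorem \ref{thm:M} does not need.

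Several of the devices are borrowed. Interpolating a good unweighted bound with a crude weighted one, by the theorem of Stein and Weiss \cite{SW}, is standard for rough kernels \cite{DR,HRT}. It is used for variation operators in \cite{CHL}, where short variations are also interpolated between the exponents $2$ and $\infty$. Lin and Xue \cite{LX} combine it with Cauchy's formula in an endpoint estimate for maximal commutators. The decomposition of $\Omega$ by size is that of \cite{AP,Hu,CDHL2}. The unweighted bounds in Section 3 are known from \cite{CJRW2,DHL}; we include a short proof by the same method of Calder\'on and Zygmund \cite{CZ}. What we add is Theorem \ref{thm:C}, in which the weight and the variation exponent are interpolated at the same time.

Sections 2, 3 and 4 prove Theorems \ref{thm:C}, \ref{thm:T} and \ref{thm:M} in turn. We write $p'=p/(p-1)$. Constants $C$ depend only on $n$, $p$, $r$ and $\rho$, and may change from line to line.

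\section{Proof of Theorem \ref{thm:C}}

We use the three lines theorem in its integral form; see \cite[Lemma 4.3.2]{BL}.

\begin{lemma}\label{lem:three}
Let $z\in\mathbb C$ and $0<\theta=|\re z|<1$. There are probability measures $\mu_0$ on $\{\re\zeta=0\}$ and $\mu_1$ on $\{|\re\zeta|=1\}$ such that
\[
|h(z)|\le\Big(\int|h|\,d\mu_0\Big)^{1-\theta}\Big(\int|h|\,d\mu_1\Big)^{\theta}
\]
for every entire function $h$ that is bounded on $\{|\re\zeta|\le1\}$.
\end{lemma}

Indeed, $z$ lies in a strip between $\re\zeta=0$ and one of the lines $\re\zeta=\pm1$, and its harmonic measure there has the form $(1-\theta)\mu_0+\theta\mu_1$. The lemma follows from the subharmonicity of $\log|h|$ and Jensen's inequality.

By linearity we may take $b$ real. We may also take it bounded. The truncations $b_m=\max\{-m,\min\{b,m\}\}$ satisfy $\|b_m\|_*\le2\|b\|_*$, and dominated convergence in \eqref{incr} gives $V_\rho\mathcal T_bf\le\liminf_mV_\rho\mathcal T_{b_m}f$ almost everywhere, so Fatou's lemma applies. Finally, by homogeneity we may assume that $\|b\|_*=c$, where $c=c(n,p)>0$ is so small that the John--Nirenberg inequality gives
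\[
\frac1{|Q|}\int_Qe^{\max\{p,p'\}|b-b_Q|}\le2\quad\text{for every cube }Q.
\]
Here $b_Q$ is the mean of $b$ over $Q$. It follows that $[e^{\pm pb}]_{A_p}\le2\cdot2^{p-1}=2^p$.

Let $\|f\|_{L^p}=1$. For $z\in\mathbb C$ and $1\le q\le\infty$ put
\[
v_q(z,x)=|e^{zb(x)}|\;V_q\mathcal T(e^{-zb}f)(x).
\]
Applied to the function $e^{-\zeta b}f$, and with $w=e^{\pm pb}$, the hypotheses \eqref{H1} and \eqref{H2} say that
\begin{equation}\label{bdry}
\begin{aligned}
\|v_r(\zeta,\cdot)\|_{L^p}&\le A&&\text{if }\re\zeta=0,\\
\|v_\infty(\zeta,\cdot)\|_{L^p}&\le e^NA&&\text{if }\re\zeta=\pm1.
\end{aligned}
\end{equation}
Fix $x$ such that $|K_{s,t}|*|f|(x)<\infty$ for all rational $s<t$; almost every $x$ will do. Given $t_0<\dots<t_m$, set
\[
h_k(z)=\int_{\R^n}K_{t_{k-1},t_k}(x-y)\,e^{z(b(x)-b(y))}f(y)\,dy.
\]
These functions are entire and bounded on vertical strips. The supremum of $\|(h_k(z))_k\|_{\ell^q}$ over all choices of the $t_k$ is $v_q(z,x)$. By \eqref{incr}, the supremum of $\|(h_k'(0))_k\|_{\ell^\rho}$ is $V_\rho\mathcal T_bf(x)$.

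Let $\delta=1-r/\rho$ and $0<\theta=|\re z|\le\delta$, so that $(1-\theta)\rho\ge r$. Lemma \ref{lem:three} gives
\[
\|(h_k(z))_k\|_{\ell^\rho}\le\Big\|\Big(\int|h_k|\,d\mu_0\Big)_k\Big\|_{\ell^r}^{1-\theta}\,
\Big\|\Big(\int|h_k|\,d\mu_1\Big)_k\Big\|_{\ell^\infty}^{\theta}.
\]
Moving the norms inside the integrals and taking the supremum over the $t_k$, we get
\[
v_\rho(z,x)\le\Big(\int v_r(\zeta,x)\,d\mu_0(\zeta)\Big)^{1-\theta}\Big(\int v_\infty(\zeta,x)\,d\mu_1(\zeta)\Big)^{\theta}.
\]
The measures do not depend on $x$. Hence the inequalities of H\"older and Minkowski, together with \eqref{bdry}, yield
\begin{equation}\label{strip}
\|v_\rho(z,\cdot)\|_{L^p}\le e^{N|\re z|}A\qquad\text{for }|\re z|\le\delta.
\end{equation}
(When $\re z=0$, use $v_\rho\le v_r$.)

On the circle of radius $R=\delta/N$ about the origin, the right side of \eqref{strip} is at most $eA$. Cauchy's formula for $h_k'(0)$ on this circle shows that
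\begin{equation}\label{cauchy}
V_\rho\mathcal T_bf(x)\le\frac1{2\pi R}\int_0^{2\pi}v_\rho(Re^{i\varphi},x)\,d\varphi .
\end{equation}
Therefore $\|V_\rho\mathcal T_bf\|_{L^p}\le eA/R=eNA/\delta$, which proves the theorem. \qed

\section{Proof of Theorem \ref{thm:T}}

For $N\ge2$, call $\Omega$ an \emph{$N$-block} if $\|\Omega\|_{L^1(\Sn)}\le1$ and $\|\Omega\|_{L^\infty(\Sn)}\le e^N$.

\begin{lemma}\label{lem:blocks}
Let $\alpha>0$ and $\Omega\in L(\log^+L)^\alpha(\Sn)$. Then $\Omega=\sum_{d\ge1}\lambda_d\Omega_d$, where $\Omega_d$ is a $2d$-block, $\lambda_d>0$, and $\sum_dd^\alpha\lambda_d\le C_\alpha\Lambda_\alpha(\Omega)$. If $\Omega$ satisfies \eqref{mean}, the $\Omega_d$ can be chosen to satisfy it too.
\end{lemma}

\begin{proof}
Let $E_1=\{|\Omega|<e\}$ and $E_d=\{e^{d-1}\le|\Omega|<e^d\}$ for $d\ge2$. Put
\[
\lambda_d=e^{-d}+\int_{E_d}|\Omega|\,d\sigma,\qquad\Omega_d=\lambda_d^{-1}\Omega\chi_{E_d}.
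\]
Then $\Omega_d$ is a $2d$-block. The bound on the sum holds because $d\le2\log(e+|\Omega|)$ on $E_d$. Under \eqref{mean}, the mean values $m_d$ of the $\Omega_d$ satisfy $\sum_d\lambda_dm_d=0$, so we may replace $\Omega_d$ by $(\Omega_d-m_d)/2$ and $\lambda_d$ by $2\lambda_d$.
\end{proof}

Since $\sum_d\lambda_d|\Omega_d|\in L^1(\Sn)$, dominated convergence in \eqref{incr} gives
\begin{equation}\label{sum}
V_\rho\mathcal T_{\Omega;b}f\le\sum_{d\ge1}\lambda_d\,V_\rho\mathcal T_{\Omega_d;b}f\quad\text{a.e.}
\end{equation}
So, by Lemma \ref{lem:blocks} with $\alpha=2$, it is enough to prove that
\begin{equation}\label{block}
\|V_\rho\mathcal T_{\Omega;b}f\|_{L^p}\le CN^2\|b\|_*\|f\|_{L^p}
\end{equation}
for every $N$-block $\Omega$ satisfying \eqref{mean}. Fix $r=(2+\rho)/2$. Then \eqref{block} follows from Theorem \ref{thm:C} with $A=CN$, once we know that for such a block
\begin{align}
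\|V_r\mathcal T_\Omega f\|_{L^p}&\le CN\|f\|_{L^p},\label{unw}\\
\|V_\infty\mathcal T_\Omega f\|_{L^p(w)}&\le Ce^N\|f\|_{L^p(w)}\quad\text{whenever }[w]_{A_p}\le2^p.\label{wmax}
\end{align}

\subsection{Proof of \eqref{unw}}

We start from the following one-dimensional results. The first is due to Campbell, Jones, Reinhold and Wierdl \cite{CJRW1}. The second is the continuous form of the variational ergodic theorem of \cite{Bou,JKRW}.

\begin{lemma}\label{lem:line}
For $r>2$ and $1<p<\infty$, the $r$-variation operators of the families
\[
H_th(\tau)=\int_{|u|>t}h(\tau-u)\,\frac{du}u\qquad\text{and}\qquad D_th(\tau)=\frac1t\int_0^th(\tau-u)\,du
\]
are bounded on $L^p(\R)$.
\end{lemma}

For $y\in\R^n\setminus\{0\}$, define $H^y_tf(x)$ and $D^y_tf(x)$ by the same formulas with $f(x-uy)$ in place of $h(\tau-u)$. Applying the lemma on each line parallel to $y$, we see that the $r$-variations of these families are bounded on $L^p(\R^n)$, uniformly in $y$. We draw two consequences, both by Minkowski's inequality.

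First, polar coordinates and the identity $u^{n-1}=1-(n-1)\int_u^1v^{n-2}\,dv$ give
\[
M_{\Omega,t}f=\int_{\Sn}\Omega(y')\Big(D^{y'}_tf-(n-1)\int_0^1v^{n-1}D^{y'}_{vt}f\,dv\Big)d\sigma(y').
\]
Variation is unchanged when $t$ is replaced by $vt$. Hence, for any $\Omega\in L^1(\Sn)$,
\begin{equation}\label{avg}
\|V_r\mathcal M_\Omega f\|_{L^p}\le C\|\Omega\|_{L^1(\Sn)}\|f\|_{L^p}.
\end{equation}

Second, for $g\in L^1(\R^n)$ write $g_u(y)=u^{-n}g(y/u)$, and let $\mathcal G_g$ be the family $f\mapsto\int_1^tg_u*f\,du/u$, $t>0$. If $g$ is odd, then
\[
\int_s^tg_u*f\,\frac{du}u=\frac12\int_{\R^n}g(y)\big(H^y_sf-H^y_tf\big)\,dy,
\]
and so
\begin{equation}\label{odd}
\|V_r\mathcal G_gf\|_{L^p}\le C\|g\|_{L^1}\|f\|_{L^p}\qquad\text{for odd }g.
\end{equation}

Now let $\Omega$ be an $N$-block satisfying \eqref{mean}, and take $g(y)=\Omega(y')\chi_{\{|y|<1\}}$, so that $M_{\Omega,u}f=g_u*f$ and $\|g\|_{L^1}\le1$. Since
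\[
n\int_s^tu^{-n-1}\chi_{\{|y|<u\}}\,du=\max\{s,|y|\}^{-n}-\max\{t,|y|\}^{-n},
\]
a comparison of kernels gives, for $s<t$,
\[
T_{\Omega,s}f-T_{\Omega,t}f=M_{\Omega,t}f-M_{\Omega,s}f+n\int_s^tg_u*f\,\frac{du}u .
\]
Split $g=g^o+g^e$ into its odd and even parts, and let $R_1,\dots,R_n$ be the Riesz transforms. The functions $R_jg^e$ are odd, and we claim that
\begin{equation}\label{riesz}
\|R_jg^e\|_{L^1}\le CN.
\end{equation}
Indeed, $g^e$ has mean zero and is supported in the unit ball, so $|R_jg^e(x)|\le C|x|^{-n-1}$ for $|x|>2$. On $\{|x|\le2\}$ we use H\"older's inequality with $q=N/(N-1)\in(1,2]$, and the classical bound $\|R_j\|_{L^q\to L^q}\le C_nq'$ \cite[Chapter II]{St}. This gives
\[
\int_{|x|\le2}|R_jg^e|\le CN\|g\|_{L^q}\le CN\|g\|_{L^1}^{1/q}\|g\|_{L^\infty}^{1/N}\le CN,
\]
and \eqref{riesz} follows.

The Riesz transforms commute with dilations and convolutions, and $\sum_jR_j^2=-I$. Thus $(g^e)_u*f=-\sum_j(R_jg^e)_u*R_jf$, and therefore
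\[
V_r\mathcal T_\Omega f\le V_r\mathcal M_\Omega f+nV_r\mathcal G_{g^o}f+n\sum_{j=1}^nV_r\mathcal G_{R_jg^e}(R_jf).
\]
Now \eqref{unw} follows from \eqref{avg}, \eqref{odd}, \eqref{riesz} and the $L^p$ boundedness of the $R_j$. \qed

\subsection{Proof of \eqref{wmax}}

Since $\|\Omega\|_{L^\infty}\le e^N$ and $V_\infty\mathcal T_\Omega f\le2\sup_t|T_{\Omega,t}f|$, this is a case of the following theorem of Duoandikoetxea and Rubio de Francia \cite{DR}. The form of the constant can be read from \cite[Section 1]{DPHL}.

\begin{lemma}\label{lem:DR}
Let $\Omega\in L^\infty(\Sn)$ satisfy \eqref{mean}, let $1<p<\infty$, and let $[w]_{A_p}\le B$. Then
\[
\Big\|\sup_{t>0}|T_{\Omega,t}f|\Big\|_{L^p(w)}\le C_{n,p,B}\|\Omega\|_{L^\infty(\Sn)}\|f\|_{L^p(w)}.
\]
\end{lemma}

This completes the proof of Theorem \ref{thm:T}. \qed

\section{Proof of Theorem \ref{thm:M}}

Let $\Omega$ be any $N$-block, and again let $r=(2+\rho)/2$. By \eqref{avg}, the family $\mathcal M_\Omega$ satisfies \eqref{H1} with $A=C$. Moreover $V_\infty\mathcal M_\Omega f\le Ce^NMf$, where $M$ is the Hardy--Littlewood maximal operator. By Muckenhoupt's theorem \cite{Mu,Bu}, $M$ is bounded on $L^p(w)$ uniformly for $[w]_{A_p}\le2^p$. So \eqref{H2} holds too, after enlarging $C$, and Theorem \ref{thm:C} gives
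\[
\|V_\rho\mathcal M_{\Omega;b}f\|_{L^p}\le CN\|b\|_*\|f\|_{L^p}.
\]
For a general $\Omega\in L\log^+L(\Sn)$, apply Lemma \ref{lem:blocks} with $\alpha=1$ and sum as in \eqref{sum}. \qed

\begin{remark}
(i) If $\Omega$ is odd, then so are the blocks in Lemma \ref{lem:blocks}. In that case $g^e=0$, the factor $N$ disappears from \eqref{unw}, and Theorem \ref{thm:T} holds for $\Omega\in L\log^+L(\Sn)$.

(ii) Let $b$ be real and $\ell\ge1$ an integer. The commutators of order $\ell$, with $(b(x)-b(y))^\ell$ in \eqref{incr}, have the increments $h_k^{(\ell)}(0)$. Cauchy's formula then replaces $R^{-1}$ by $\ell!\,R^{-\ell}$ in \eqref{cauchy}. Hence Theorems \ref{thm:T} and \ref{thm:M} hold for them, with the factor $\|b\|_*^\ell$, for $\Omega$ in $L(\log^+L)^{\ell+1}$ and in $L(\log^+L)^{\ell}$ respectively.
\end{remark}

\end{document}
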